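# Minimax Regret and Exact Optimization for Revenue Management with Add-on Discounts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A retailer prices $N$ core products and $M$ supportive products, and may discount up to $S$ supportive products for customers who buy a core product. Simchi-Levi, Sun and Zhang gave an FPTAS for this problem. For unknown demand, they obtained regret $O(NM\hat p(\lambda^{-1}\sqrt{UT\log T}+\varepsilon\sqrt T))$ over $T$ periods. We solve the offline problem exactly in strongly polynomial time and reduce the regret to $O(NM\hat p\sqrt{UT})$. More precisely, we determine the minimax regret, up to an absolute constant, for all values of $N,M,S,T$ and all sizes of the three price lists. We do the same when customers choose among core products by a multinomial logit (MNL) model. The method also closes the logarithmic gap for the capacitated MNL-bandit, a question left open by Chen and Wang.

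**Key words:** revenue management, add-on discount, online learning, minimax regret, multinomial logit

## 1. Introduction

A store that sells game consoles can offer each console buyer a few games at reduced prices. Its decisions are then coupled. Console prices determine how many customers see the offers, and the offers determine what a console sale is worth. When demand is unknown, there is a further difficulty: an offer produces data only when a console is sold.

Simchi-Levi, Sun and Zhang (2020), henceforth SSZ, formulated this problem. Their main theorem bounds the regret of a UCB algorithm by

$$O\Big(NM\hat p\big(\lambda^{-1}\sqrt{UT\log T}+\varepsilon\sqrt T\big)\Big).$$

Here $\hat p$ is the highest price, $U$ is the size of the longest price list, $\lambda$ is the smallest probability of nonzero primary demand, and $\varepsilon$ controls the accuracy of their FPTAS. They also sketch a lower bound of order $NM\hat p\sqrt{UT}$. The gap between these bounds grows with the horizon and is unbounded as sales become rare. Neither bound shows how much regret is due to the discounts themselves.

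**Our Contributions.** We close this gap and identify the cost of learning each type of decision.

- We solve the offline problem exactly with $O(NU(MU+\log(NU)))$ arithmetic operations (Theorem 1).

- We give a learning algorithm with regret $O(NM\hat p\sqrt{UT})$ on every instance, including those with $\lambda=0$ (Theorem 2). It does not need to know $T$, and it changes its policy only logarithmically often. If primary purchase probabilities are known to be at most $\eta$, the bound improves by a factor $\sqrt\eta$.

- We prove a finer bound with separate terms for core prices, supportive prices and discounts. Each term is necessary at every horizon (Theorem 3).

- We obtain an exact offline algorithm and matching regret bounds under MNL choice, where the regret is $O(M\hat p\sqrt{NUT})$ (Theorem 4). The same analysis removes the logarithmic factors for the capacitated MNL-bandit and for semi-bandits with triggered arms (Corollaries 1 and 2).

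The main tool is an upper confidence index whose bonus is a fourth root of the number of sales. It controls the *relative* error of an estimate, however small the demand is.

### 1.1. Literature Review

We retain the model of SSZ, their greedy selection of discounts, and their doubling episodes. Our comparisons refer to the arXiv version of their paper; the journal version (2022) also treats MNL choice. Wang, Li and Talluri (2022) and Stradi et al. (2024) study other models of learning to price ancillary products.

**Minimax index policies.** The MOSS algorithm of Audibert and Bubeck (2009) removes the logarithm from the worst-case regret of UCB, and Degenne and Perchet (2016) give an anytime version. We borrow their principle of bounding the expected shortfall of an index instead of requiring optimism with high probability. Variance-sensitive bonuses appear in Audibert, Munos and Szepesvári (2009). Simchi-Levi, Zheng and Zhu (2022) use polynomial bonuses to control tail risk.

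**Combinatorial semi-bandits.** With $d$ arms, $k$ arms per action and linear rewards, mirror descent attains $O(\sqrt{kdT})$ regret (Audibert, Bubeck and Lugosi 2014). Our revenue is not linear, and add-on observations are triggered by purchases. For triggered arms, Wang and Chen (2017) remove the analogue of $1/\lambda$ and obtain a leading term $O(\sqrt{kdT\log T})$. We use their ideas of weighting each error by its observation rate and subtracting a threshold from it. Ye et al. (2025) apply MOSS coordinatewise. They remove $\log T$, but incur a factor $\log k$ and, under cascading feedback, an inverse triggering probability.

**Assortment planning.** Our offline method is a parametric sweep in the spirit of Rusmevichientong, Shen and Shmoys (2010). For the MNL-bandit with $N$ items, Agrawal et al. (2019) prove $O(\sqrt{NT\log NT})$ regret using geometric observations, which we also use. Chen and Wang (2018) prove an $\Omega(\sqrt{NT})$ lower bound and ask whether the logarithmic gap can be closed. Saha and Gaillard (2024) and Chen et al. (2026) compare each item with the no-purchase option, which avoids repeating assortments. Their bounds retain logarithmic factors.

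**Organization of the paper.** Section 2 states the model, and Section 3 solves the offline problem. Section 4 presents the learning algorithm and both regret bounds. Section 5 treats other demand models, and Section 6 concludes.

## 2. Model

A *policy* $\pi$ selects:

- a price $p_n\in\Omega_c$ for each core product $n\le N$;
- a price $p_{N+m}\in\Omega_s$ for each supportive product $m\le M$;
- a set $I$ of at most $S$ supportive products, with a discount price $p'_{N+m}\in\Omega_a$ below $p_{N+m}$ for each $m\in I$.

The three lists consist of positive prices and have sizes $K_c,K_s,K_a$. Put

$$U=\max\{K_c,K_s,K_a\},\quad \hat p_c=\max\Omega_c,\quad \hat p_s=\max\Omega_s,\quad \hat p=\max\{\hat p_c,\hat p_s\},\quad w=\hat p_c+M\hat p_s .$$

Thus $w$ bounds the spending of one core buyer. After deleting unusable prices, every price in $\Omega_a$ is below $\hat p_s$. We take $0\le S\le M$, with $S=0$ if $\Omega_a$ is empty.

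In each period, the primary demands are independent Bernoulli variables with means $\alpha_n(p_n)$ and $\alpha_{N+m}(p_{N+m})$. Each core buyer then independently buys supportive product $m$. She does so with probability $\beta'_{N+m}(p'_{N+m})$ if $m\in I$, and $\beta_{N+m}(p_{N+m})$ otherwise. The expected revenue per period is

$$\mathcal R(\pi)=B(\pi)+\sum_{n=1}^N\alpha_n(p_n)\big(p_n+G(\pi)\big),\tag{1}$$

where

$$B(\pi)=\sum_m\alpha_{N+m}(p_{N+m})p_{N+m},$$

$$G(\pi)=\sum_{m\in I}\beta'_{N+m}(p'_{N+m})p'_{N+m}+\sum_{m\notin I}\beta_{N+m}(p_{N+m})p_{N+m}.$$

We write $\gamma(\pi)=\sum_n\alpha_n(p_n)$ for the expected number of core buyers.

In the online problem, the retailer observes all purchases but does not know the demand functions. If it uses policy $\Pi_t$ in period $t$, and $\pi^*$ maximizes (1), then

$$\mathrm{Regret}(T)=\mathbf E\sum_{t=1}^T\big(\mathcal R(\pi^*)-\mathcal R(\Pi_t)\big).$$

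Let $\eta\in(0,1]$ be a known upper bound on all primary purchase probabilities. The choice $\eta=1$ imposes no restriction and gives the model of SSZ.

A *parameter* $\mu_i$ is the value of one demand function at one price. It is *active* under $\pi$ if it appears in (1). Let $q_i(\pi)$ be its expected number of observations per period. This is $1$ for an active primary parameter, $\gamma(\pi)$ for an active add-on parameter, and $0$ for an inactive parameter.

Throughout, $C$ denotes a positive absolute constant that may change between occurrences.

## 3. Optimization Subroutine

SSZ discretize $\gamma$ because it can take exponentially many values. We show that only a short list of core price vectors needs to be examined.

**Lemma 1.** *There is a list $\mathcal L$ of at most $N(K_c-1)+1$ core price vectors with the following property. For every real $z$, some vector in $\mathcal L$ maximizes $\alpha_n(p_n)(p_n+z)$ simultaneously for all $n$. Consecutive vectors differ in one coordinate, and the first vector and all changes can be computed in $O(NK_c\log(2NK_c))$ operations.*

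*Proof.* For each $n$, the function $z\mapsto\max_p\alpha_n(p)(p+z)$ is an upper envelope of $K_c$ lines. It has at most $K_c-1$ breakpoints and can be computed in $O(K_c\log(2K_c))$ operations. Sort the breakpoints of all $N$ envelopes and sweep $z$ from left to right. At each breakpoint, change the corresponding price, processing ties one at a time. ∎

**Algorithm 1 (exact optimization).** For each vector in $\mathcal L$, with core demand $\gamma$:

1. For each $m$, compute
$$r_m=\max_{p\in\Omega_s}\big[\alpha_{N+m}(p)p+\gamma\beta_{N+m}(p)p\big],$$
$$r'_m=\max_{p\in\Omega_s,\ p'\in\Omega_a,\ p'<p}\big[\alpha_{N+m}(p)p+\gamma\beta'_{N+m}(p')p'\big].$$
2. Discount the products with the largest positive values of $r'_m-r_m$, taking at most $S$ of them, and use the maximizing prices.

Return the best policy found.

**Theorem 1.** *For any nonnegative parameter values, Algorithm 1 maximizes (1) exactly in $O(NU(MU+\log(NU)))$ arithmetic operations.*

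*Proof.* Apply Lemma 1 with $z=G(\pi^*)$. By (1), replacing the core prices of $\pi^*$ by the resulting vector does not lower revenue. So some optimal policy has its core prices in $\mathcal L$. Given the core prices, the supportive products interact only through $|I|\le S$, and Steps 1 and 2 optimize them exactly.

With sorted price lists, running maxima and linear-time selection, these steps take $O(MU)$ operations per vector. The sums $\gamma$ and $\sum_n\alpha_n(p_n)p_n$ are updated in constant time along $\mathcal L$. ∎

## 4. Learning Algorithm and Regret Analysis

### 4.1. The learning algorithm

Suppose the first $j\ge1$ observations of a parameter have sum $\sigma_j$. For $h\ge1$, define the index

$$Y_j(h)=\frac{\sigma_j+\big(h(\sigma_j+1)\big)^{1/4}}{j}.\tag{2}$$

It is positive and increasing in $h$. We divide the parameters into four classes, omitting the last if $S=0$.

| Class | $u$ | $k$ | $d$ | $b$ |
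|---|---|---|---|---|
| Core, $\alpha_n$ | $\eta$ | $N$ | $NK_c$ | $\eta$ |
| Primary supportive, $\alpha_{N+m}$ | $\eta$ | $M$ | $MK_s$ | $\eta$ |
| Regular add-on, $\beta_{N+m}$ | $1$ | $M$ | $MK_s$ | $\eta N$ |
| Discounted add-on, $\beta'_{N+m}$ | $1$ | $S$ | $MK_a$ | $\eta N$ |

A class has $d$ parameters, of which at most $k$ are active. They satisfy $\mu_i\le u$ and $uq_i(\pi)\le b$. For each class, set

$$h(t)=\max\{1,kbt/d\}.$$

**Algorithm 2 (learning).** Repeat the following episode, whose first period is denoted by $t'$.

1. For each parameter $i$, let $c_i$ be its current number of observations. Set $\tilde\mu_i=u$ if $c_i=0$, and $\tilde\mu_i=\min\{u,Y_{c_i}(h(t'))\}$ otherwise.
2. Run Algorithm 1 with the values $\tilde\mu_i$.
3. Use the resulting policy until, at the end of a period, some parameter $i$ has at least $\max\{1,2c_i\}$ observations.

When $K_c=1$, there is no core price to explore, and we make two adjustments. First, the core estimates are plain sample means, initially zero. Second, if also $K_s=1$, the regular add-on class uses $d=S$ in $h(t)$. (If moreover $S=0$, there is only one policy.)

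### 4.2. Regret analysis

Define

$$\psi(k,d,b)=\min\big\{kbT,\ \sqrt{kdbT}+db\big\}$$

and

$$\Phi_\eta=w\,\psi\big(N,N(K_c-1),\eta\big)+\hat p_s\,\psi\big(M,M(K_s-1),\eta N\big)+\hat p_s\,\psi\big(S,MK_a,\eta N\big).\tag{3}$$

**Theorem 2.** *For every instance and every $T\ge1$, Algorithm 2 satisfies*

$$\mathrm{Regret}(T)\le C\,\Phi_\eta,\qquad\text{and}\qquad \Phi_\eta\le 8NM\hat p\sqrt{\eta UT}.$$

*It calls Algorithm 1 at most $O((N+M)U\log(2NT))$ times.*

Prices far below the top of a list contribute little regret, so the lower bound involves the spread of the lists. Let

$$\rho=\min\Big\{\frac{\min\Omega_c+M\hat p_s}{w},\ \frac{\min(\Omega_s\cup\Omega_a)}{\hat p_s}\Big\}.$$

**Theorem 3.** *Fix any $N,M,S,\eta,T$ and any price lists. Every learning algorithm has $\mathrm{Regret}(T)\ge\rho\,\Phi_\eta/C$ for some demand functions.*

**Remark 1 (the minimax rate).** The minimax regret is therefore $\Theta(\Phi_\eta)$ for all price lists with $\rho\ge1/2$, including those in the experiments of SSZ. It is also $\Theta(\Phi_\eta)$ in the worst case over lists with given sizes and given $\hat p_c,\hat p_s$. For large $T$, the rate is

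$$\sqrt{\eta T}\,\Big(wN\sqrt{K_c-1}+\hat p_sM\sqrt{N(K_s-1)}+\hat p_s\sqrt{NSMK_a}\Big).$$

When the lists have a common size of at least two, the discount term is $O(\sqrt{S/(NM)})$ times the core term.

We prove Theorem 2 through two lemmas. The first concerns a single parameter. Its moment condition holds for all $[0,1]$-valued observations, and also for the geometric observations of Section 5.

**Lemma 2.** *Let $X_1,X_2,\ldots$ be i.i.d. and nonnegative, with mean $\mu\le1$ and $\mathbf EX_1^4\le75\mu$. Let $h\ge1$ and $Y_j=Y_j(h)$.*

*(a) $\mathbf E\sup_{j\ge1}(\mu-Y_j)^+\le C\mu/\sqrt h$.*

*(b) For $u>0$ with $\mu\le u\le1$, put $F_j=\sup_{l\ge j}(Y_l-\mu-u/\sqrt h)^+$. Then $\mathbf E\sum_{j\ge1/u}F_j\le C\sqrt h$.*

*Proof.* The second and fourth central moments of $X_1$ are at most $76\mu$. Hence $\mathbf E(\sigma_j-j\mu)^4\le C(ju+(ju)^2)$ for any $u$ as in (b). For $y\ge1$, Doob's inequality gives

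$$\mathbf EZ_y^4\le Cy^2,\qquad\text{where } Z_y=\max_{j\le2y/u}|\sigma_j-j\mu|.\tag{4}$$

(a) Assume $\mu>0$ and take $u=\mu$. Write $x=j\mu$. If $Y_j<\mu$, then $x-\sigma_j>(h(\sigma_j+1))^{1/4}$. This forces $x>h^{1/4}$. Considering the cases $\sigma_j<x/2$ and $\sigma_j\ge x/2$, it also forces

$$x-\sigma_j>\ell(x):=\min\{x/2,(hx/2)^{1/4}\}.$$

Consequently,

$$\max_{y\le j\mu<2y}(1-Y_j/\mu)^+\le\frac{Z_y}{y}\mathbf 1\{Z_y>\ell(y)\}\le\min\Big\{\frac{Z_y}{y},\frac{Z_y^4}{y\,\ell(y)^3}\Big\}.$$

By (4), the expectation is at most $C\min\{y^{-1/2},\ y^{-2}+y^{1/4}h^{-3/4}\}$. Sum over $y=2^sh^{1/4}$, $s\ge0$, using the first bound for $y>h$ and the second for $y\le h$. Each resulting geometric series is at most $Ch^{-1/2}$.

(b) For $1\le y\le lu<2y$, we have

$$(Y_l-\mu)^+\le\frac uy\Big(Z_y+\big(h(3y+Z_y)\big)^{1/4}\Big).$$

By (4), the right side has $L^4$ norm at most $Cu(y^{-1/2}+h^{1/4}y^{-3/4})$. For $ju\ge1$, summing over $y=2^sju$ gives

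$$\Big\|\sup_{l\ge j}(Y_l-\mu)^+\Big\|_4\le Cu\big((ju)^{-1/2}+h^{1/4}(ju)^{-3/4}\big).$$

If $1\le ju\le h$, the second term dominates, so $\mathbf EF_j\le C(hu)^{1/4}j^{-3/4}$. These terms sum to at most $C\sqrt h$.

If $ju>h$, the first term dominates. Apply $(x-\theta)^+\le x^4/\theta^3$ with $\theta=u/\sqrt h$ to get $\mathbf EF_j\le Ch^{3/2}/(uj^2)$. These terms also sum to at most $C\sqrt h$. ∎

Let $\tilde\mu_{i,t}$ be the estimate in use in period $t$, and let $c_{i,t}$ count the observations of $i$ before that period. If the current episode began in period $t'$, then

$$c_{i,t'}\ge\lceil c_{i,t}/2\rceil,\qquad t'-1\ge(t-1)/2.\tag{5}$$

The first inequality follows from the stopping rule. For the second, an active primary supportive parameter is observed every period, so the episode lasts at most $\max\{1,t'-1\}$ periods.

The next lemma sums the errors within a class. It weights each overestimate by its observation rate, which is why $\lambda$ does not appear.

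**Lemma 3.** *Consider a class estimated by (2) with constants $(u,k,d,b)$. Let $\mathcal A$ and $\mathcal D$ be fixed subsets of the class with $|\mathcal A|\le k$ and $|\mathcal D|\le d$. Then*

$$\frac bu\,\mathbf E\sum_{t\le T}\sum_{i\in\mathcal A}(\mu_i-\tilde\mu_{i,t})^+\le C\psi(k,d,b),\tag{6}$$

$$\mathbf E\sum_{t\le T}\sum_{i\in\mathcal D}q_i(\Pi_t)(\tilde\mu_{i,t}-\mu_i)^+\le C\psi(k,d,b).\tag{7}$$

*Proof.* Both left sides are at most $kbT$. It remains to bound them by $C(\sqrt{kdbT}+db)$. We may draw an independent i.i.d. sequence of observations for each parameter in advance, and reveal its terms as needed.

By (5), $h(t')\ge h(t/2)$. Lemma 2(a) therefore gives $\mathbf E(\mu_i-\tilde\mu_{i,t})^+\le Cu\sqrt{d/(kbt)}$. Summing proves (6).

For (7), we may assume $kbT>d$, since otherwise $kbT\le\sqrt{kdbT}$. Put $h=kbT/d$ and

$$e_{i,t}=(\tilde\mu_{i,t}-\mu_i-u/\sqrt h)^+.$$

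Let $O_{i,t}$ be the number of observations of $i$ in period $t$. Given the history, $e_{i,t}$ is known and $O_{i,t}$ has mean $q_i(\Pi_t)$. So the left side of (7) is at most

$$\frac{kbT}{\sqrt h}+\sum_{i\in\mathcal D}\mathbf E\sum_{t\le T}O_{i,t}e_{i,t}.\tag{8}$$

Fix $i$, with $F_j$ as in Lemma 2(b). Define $f(0)=u$ and $f(c)=\min\{u,F_{\lceil c/2\rceil}\}$ for $c\ge1$. The function $f$ is nonincreasing, and $e_{i,t}\le f(c_{i,t})$ by (5) and $h(t')\le h$. The terms with $\lceil c/2\rceil<1/u$ sum to at most $3$, so Lemma 2(b) gives $\mathbf E\sum_{c\ge0}f(c)\le C\sqrt h$.

Several observations may arrive in one period. If observation $l$ arrives in a period that starts with count $c$, write

$$f(c)=f(l-1)+\sum_{c<j<l}\big(f(j-1)-f(j)\big).$$

Let $L_j$ count the observations that follow the $j$th within the same period, with $L_j=0$ if the $j$th does not occur by period $T$. Then

$$\sum_{t\le T}O_{i,t}f(c_{i,t})\le\sum_{c\ge0}f(c)+\sum_{j\ge1}L_j\big(f(j-1)-f(j)\big).$$

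For a primary parameter, $L_j=0$. For an add-on parameter, condition on its entire observation sequence, which determines $f$. Reveal the core purchases of each period in order. After the $j$th observation, the remaining core purchases of that period are still independent Bernoulli variables with total mean at most $\eta N=b$. The last sum therefore has expectation at most $bf(0)=b$.

Thus (8) is at most $kbT/\sqrt h+d(C\sqrt h+b)$, which proves (7). ∎

*Proof of Theorem 2.* A tilde denotes evaluation at the current estimates. Since $\Pi_t$ maximizes $\tilde{\mathcal R}$,

$$\mathcal R(\pi^*)-\mathcal R(\Pi_t)\le(\tilde{\mathcal R}-\mathcal R)(\Pi_t)-(\tilde{\mathcal R}-\mathcal R)(\pi^*).\tag{9}$$

For every policy, (1) gives the identity

$$\tilde{\mathcal R}-\mathcal R=\sum_n(\tilde\alpha_n-\alpha_n)(p_n+\tilde G)+(\tilde B-B)+\gamma(\tilde G-G).\tag{10}$$

The last term contains the true value of $\gamma$. Each error $\tilde\mu_i-\mu_i$ is therefore multiplied by $q_i(\pi)$ and by a coefficient in $[0,w]$ for core parameters, or in $[0,\hat p_s]$ for the others.

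*Case $K_c\ge2$.* Apply (6) to the parameters active under $\pi^*$, and (7) to each whole class. We obtain

$$\mathrm{Regret}(T)\le C\big[w\psi(N,NK_c,\eta)+\hat p_s\psi(M,MK_s,\eta N)+\hat p_s\psi(S,MK_a,\eta N)\big].\tag{11}$$

The function $\psi$ is nondecreasing in each argument, and $\psi(k,2d,b)\le2\psi(k,d,b)$. So we may replace $K_c$ by $K_c-1$, and likewise $K_s$ if $K_s\ge2$. If $K_s=1$, the middle term is absorbed by the first, because $\psi(M,M,\eta N)\le M\psi(N,N,\eta)$. Hence (11) is at most $C\Phi_\eta$.

*Case $K_c=1$.* Put $b=\eta N$. Now $\gamma$ is the same for all policies, and the core terms in (9) combine into

$$(\tilde\gamma-\gamma)\big(\tilde G(\Pi_t)-\tilde G(\pi^*)\big).$$

Total core sales are i.i.d. across periods, with mean and variance at most $b$. For $t\ge2$, (5) and Doob's inequality give

$$\mathbf E|\tilde\gamma-\gamma|\le\min\big\{3b,\ 4\sqrt{b/(t-1)}\big\}.$$

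In period 1 the error is at most $b$. These errors sum to at most $C\psi(1,1,b)$.

If $K_s\ge2$, the core terms thus contribute at most $CM\hat p_s\psi(1,1,b)=C\hat p_s\psi(M,M,b)\le C\Phi_\eta$. The other terms are bounded as before.

If $K_s=1$, the policies $\Pi_t$ and $\pi^*$ differ on at most $2S$ supportive products. The core terms contribute at most $C\hat p_s\psi(S,S,b)$, and the primary supportive terms cancel. At most $2S$ regular add-on terms survive in (9). Those coming from $\Pi_t$ belong to the fixed set of at most $S$ products discounted by $\pi^*$. Lemma 3 with $(k,d)=(M,S)$ therefore bounds the surviving terms by

$$C\hat p_s\min\{SbT,\sqrt{MSbT}+Sb\}\le C\hat p_s\psi(S,MK_a,b).$$

The discounted class is bounded as before, so the regret is again at most $C\Phi_\eta$.

The simpler bound on $\Phi_\eta$ follows from $\psi(k,d,b)\le(\sqrt b+b)\sqrt{kdT}$ and $w\le2M\hat p$. Finally, there are at most $(N+3M)U$ parameters. Each has at most $NT$ observations and so ends at most $1+\log_2(NT)$ episodes. ∎

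### 4.3. Lower bound

All three terms of (3) follow from one testing argument, adapted from Auer et al. (2002).

Fix a base instance and $k$ disjoint groups of $J\ge2$ parameters. Assume that every policy activates at most $k$ of these $kJ$ parameters. For $\delta\in(0,1]$ and $\theta\in\{0,\ldots,J\}^k$, form an instance by multiplying parameter $\theta_g$ of group $g$ by $1+\delta$ whenever $\theta_g\ne0$. Call these parameters *raised*.

**Lemma 4.** *Suppose that, for some $\omega,b>0$, all these instances satisfy the following conditions.*

*(i) In each period, a policy loses at least $\omega b\delta$ relative to the optimum for each raised parameter that it leaves inactive.*

*(ii) Changing $\theta_g$ from $0$ to $j$ leaves the law of a period's observations unchanged if parameter $(g,j)$ is inactive. If it is active, $\mathrm{KL}(\text{old law}\,\|\,\text{new law})\le b\delta^2/2$.*

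*Then every algorithm has regret at least $\omega\psi(k,kJ,b)/C$ on one of these instances.*

*Proof.* Draw the $\theta_g$ independently, equal to $0$ with probability $3/4$ and otherwise uniform on $\{1,\ldots,J\}$. Let $\mathbf E_{g,j}$ denote expectation given $\theta_g=j$. Let $A_{g,j}(t)$ count the periods up to $t$ in which $(g,j)$ is active. Write $\operatorname{avg}$ for the average over $g\le k$ and $1\le j\le J$.

We have $\sum_{g,j}A_{g,j}(t)\le kt$, and $\mathbf E_{g,0}\le\frac43\mathbf E$ on nonnegative variables. Hence

$$\operatorname{avg}\mathbf E_{g,0}A_{g,j}(t)\le\frac{4t}{3J}.\tag{12}$$

By (i), for any $t\le T$, the regret averaged over $\theta$ is at least

$$\frac{\omega b\delta k}{4}\big(t-\operatorname{avg}\mathbf E_{g,j}A_{g,j}(t)\big).\tag{13}$$

First take $t=T$ and $\delta^2=\min\{1,J/(12bT)\}$. By (ii), the chain rule and convexity, the divergence between the histories given $\theta_g=0$ and given $\theta_g=j$ is at most $\frac12b\delta^2\mathbf E_{g,0}A_{g,j}(T)$. Pinsker's inequality, Jensen's inequality and (12) give

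$$\operatorname{avg}\mathbf E_{g,j}A_{g,j}(T)\le\frac{2T}{3}+T\sqrt{\frac{b\delta^2T}{3J}}\le\frac{5T}{6}.$$

So (13) is at least $\omega k\min\{bT,\sqrt{JbT}\}/C$.

Next take $\delta=1$ and $t=\min\{T,\lfloor J/2\rfloor\}$. The two histories have the same law until $(g,j)$ is first activated. Hence

$$\mathbf E_{g,j}A_{g,j}(t)\le t\,\mathbf P_{g,0}\big(A_{g,j}(t)\ge1\big)\le t\,\mathbf E_{g,0}A_{g,j}(t).$$

By (12), the average is at most $2t/3$. So (13) is at least $\omega kb\min\{T,J\}/36$.

The lemma follows because $\psi(k,kJ,b)\le k\min\{bT,\sqrt{JbT}\}+kb\min\{T,J\}$. ∎

*Proof of Theorem 3.* It suffices to treat each nonzero term of (3) separately. Set all primary supportive demands to zero. For $0<x\le1/4$,

$$\mathrm{KL}\big(\mathrm{Ber}(x)\,\|\,\mathrm{Ber}((1+\delta)x)\big)\le\frac{(\delta x)^2}{(1+\delta)x\,(1-(1+\delta)x)}\le2x\delta^2.\tag{14}$$

*Core prices.* Following the sketch of SSZ, set every add-on probability to $1$. The largest value of $G$ is then $M\hat p_s$. Let

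$$\alpha_n(p)=\frac{\eta\rho w}{4(p+M\hat p_s)}\le\frac\eta4 .$$

At $G=M\hat p_s$, every core price earns $\eta\rho w/4$ before it is raised. Use one group for each core product. By (1) and (14), Lemma 4 applies with $(k,J,b,\omega)=(N,K_c,\eta,\rho w/4)$.

*Supportive prices.* Set $\alpha_n\equiv\eta$, so that $\gamma=\eta N$. At any regular or discounted price $p$, let the add-on probability be $\rho\hat p_s/(4p)\le1/4$. Every supportive product then contributes $\rho\hat p_s/4$ to $G$, whatever the decision. Use the regular add-on parameters of each product as a group. An active parameter is observed $\eta N$ times per period in expectation. So Lemma 4 applies with $(k,J,b,\omega)=(M,K_s,\eta N,\rho\hat p_s/4)$.

*Discounts.* Keep the last base instance, with the same $b$ and $\omega$. Choose $S$ disjoint sets of $\lfloor M/S\rfloor$ products. The discounted parameters of each set form a group, so $k=S$ and $J=K_a\lfloor M/S\rfloor$. If this gives $J=1$, each group concerns one product $m$; add $\beta_{N+m}(\hat p_s)$ to it, making $J=2$.

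In both cases, at most $S$ group parameters are active, and one feasible policy activates all raised parameters. Lemma 4 applies, and $SJ\ge MK_a/2$ gives the third term. ∎

## 5. Discussion

We now treat two variants proposed by SSZ, and then record consequences for other bandit problems.

### 5.1. Assumption on independent demand

Suppose that one potential core buyer arrives in each period. She buys product $n$ with probability $v_n(p_n)/(1+V)$, where $V=\sum_nv_n(p_n)$, and otherwise buys no core product. The weights $v_n(p)$ are unknown. As in Agrawal et al. (2019), they lie in $[0,1]$. Supportive demand is as in Section 2, with all probabilities arbitrary in $[0,1]$. Now

$$\gamma=\frac{V}{1+V},\qquad \mathcal R=B+Q,\qquad Q=\frac{\sum_nv_n(p_n)(p_n+G)}{1+V}.$$

**Theorem 4.** *Under MNL choice, the offline problem can be solved exactly within the time bound of Theorem 1. A polynomial-time algorithm that does not know $T$ has regret at most $C\Phi_{1/N}$, which is $O(M\hat p\sqrt{NUT})$. Every algorithm has regret at least $\rho\,\Phi_{1/N}/C$ on some instance.*

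*Proof.* We repeatedly use the following identity, valid for every real $x$:

$$(1+V)(x-Q)=x-\sum_nv_n(p_n)(p_n+G-x).\tag{15}$$

*Optimization.* Fix the supportive decisions, and let $Q^*$ be the largest value of $Q$. Taking $x=Q^*$ in (15) shows that core prices are optimal exactly when each $p_n$ maximizes $v_n(p)(p+G-Q^*)$. For such prices,

$$Q^*=\sum_nv_n(p_n)(p_n+G-Q^*).\tag{16}$$

Lemma 1 applies with $v$ in place of $\alpha$ and $z=G-Q^*$. So Algorithm 1, with the MNL formulas for $\gamma$ and revenue, is exact.

Since $Q^*\le\hat p_c+G$, every summand in (16) is nonnegative. Thus the *margin* $p_n+G-Q^*$ lies in $[0,w]$ whenever $v_n(p_n)>0$. If $v_n(p_n)=0$, then $\hat p_c$ is also a maximizer. We may therefore choose $\pi^*$ with all margins in $[0,w]$.

*The algorithm.* If $K_c=1$, treat total core sales as one Bernoulli demand and use Theorem 2 with $N=\eta=1$. Assume now that $K_c\ge2$.

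Call a period *empty* if no core product is sold. Each empty period completes one observation of every active weight $v_n(p)$. This observation is the number of sales of product $n$ at price $p$ since the previous observation of that weight.

Whenever the weight is active, conditional on the history and on the choice being either $n$ or nothing, the choice is $n$ with probability $v_n(p)/(1+v_n(p))$. The observations of each weight are thus i.i.d. geometric with mean $v=v_n(p)$. (Extend the sequence by independent copies if it is finite.) Their fourth moment is $v+14v^2+36v^3+24v^4\le75v$, so Lemma 2 applies.

Run Algorithm 2 with $u=b=1$ for the three supportive classes. For the weights, use the cap $1$ and $h(t)=\max\{1,t/(NK_c)\}$.

We add one rule, which supplies the initial observations that Lemma 2(b) does not cover. Call a core price $p$ *new* until there have been $2N$ empty periods with all core products priced at $p$. Suppose the optimistic policy $\hat\Pi$ from Step 2 uses a new price $p$. Then price every core product at $p$, keep the supportive decisions of $\hat\Pi$, and end the episode early if $p$ ceases to be new. Call these periods *flat*. Property (5) still holds.

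*Upper bound.* If $T\le NK_c$, the trivial bound $2wT$ is at most $C\Phi_{1/N}$. Otherwise put $h=T/(NK_c)$. The regret in period $t$ is at most

$$\big[\mathcal R(\pi^*)-\tilde{\mathcal R}(\pi^*)\big]+\big[\tilde{\mathcal R}(\hat\Pi)-\mathcal R(\Pi_t)\big].$$

Evaluating (15) and (16) at $\pi^*$ gives

$$Q^*-\tilde Q(\pi^*)\le\sum_n(v_n-\tilde v_n)^+\big(p_n^*+G(\pi^*)-Q^*\big)+\big(G(\pi^*)-\tilde G(\pi^*)\big)^+.$$

By Lemma 2(a) and (16), the sum over $n$ has expectation at most $CQ^*/\sqrt{h(t/2)}$. Its total over all periods is at most $Cw\sqrt{NK_cT}$.

Next write $\tilde Q=\tilde Q(\hat\Pi)$. Evaluating (15) at $\Pi_t$ gives

$$\tilde Q-Q(\Pi_t)=\frac{H_t}{1+V_t}+\gamma(\Pi_t)(\tilde G-G),\qquad H_t=\tilde Q-\sum_nv_n(p_n)(p_n+\tilde G-\tilde Q).$$

All estimated weights are positive, so every price used by $\hat\Pi$ has estimated margin in $[0,w]$. Hence $H_t\le w$ in a flat period. In any other period, (16) applied to the estimates gives $H_t\le w\sum_n(\tilde v_n-v_n)^+$.

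The factor $1/(1+V_t)$ is the conditional probability of an empty period. At most $2NK_c$ flat periods are empty. So the terms $H_t/(1+V_t)$ from flat periods have expected total at most $2wNK_c$.

For the remaining periods, put $u_i=\max\{v_i,1/N\}$ for each weight $i$, and split its overestimate as

$$(\tilde v_{i,t}-v_i)^+\le u_i/\sqrt h+e_{i,t},\qquad e_{i,t}=(\tilde v_{i,t}-v_i-u_i/\sqrt h)^+.$$

The active $u_i$ sum to at most $1+V_t$, so the first parts contribute at most $wT/\sqrt h$.

In the second parts, replace $1/(1+V_t)$ by the indicator of an empty period, which preserves the expectation. Each empty period increases every active count by one. Outside flat periods these counts are at least $2N$, and $e_{i,t}\le F_{\lceil c_{i,t}/2\rceil}$ by (5). Since $N\ge1/u_i$, Lemma 2(b) bounds the contribution of each weight by

$$2w\,\mathbf E\sum_{j\ge N}F_j\le Cw\sqrt h.$$

There are $NK_c$ weights, so all core contributions together are at most $Cw\sqrt{NK_cT}$. Lemma 3 bounds the errors in $B$ and $G$, now with $L_j=0$ because there is at most one buyer per period. This gives (11) with $\eta=1/N$, and hence the bound $C\Phi_{1/N}$.

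*Lower bound.* For the two add-on terms, set $v\equiv1/N$, so that $\gamma=1/2$. The constructions in the proof of Theorem 3 apply with $b=1$ and $\omega=\rho\hat p_s/8$.

For the core term, set all add-on probabilities to $1$ and all primary supportive demands to $0$. Use one group for each core product, with base weights

$$v_n(p)=\frac{Q_0}{N(r_p-Q_0)}\le\frac1{3N},\qquad r_p=p+M\hat p_s,\qquad Q_0=\frac{\rho w}{4}.$$

Take $G=M\hat p_s$, since a smaller $G$ only increases the loss. In any perturbed instance, (15) with $x=Q_0$ gives $Q_0\le Q^*\le(1+\delta)Q_0$. So $v_n(p)(r_p-Q^*)$ is at most $Q_0/N$ for an unraised weight. For a raised weight, it is at least

$$\frac{(1+\delta)Q_0}{N}-\frac{2\delta Q_0}{3N}=\frac{Q_0}{N}+\frac{\delta Q_0}{3N}.$$

Since $1+V\le5/3$, equations (15) and (16) show that each inactive raised weight costs at least $\delta Q_0/(5N)$.

Raising an active weight whose purchase probability is $x\le1/N$ gives divergence $\log(1+\delta x)-x\log(1+\delta)\le x\delta^2/2$. Lemma 4 therefore applies with $(k,J,b,\omega)=(N,K_c,1/N,\rho w/20)$. ∎

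### 5.2. Assumption on add-on demand function

Suppose that $\beta'_{N+m}$ depends on both the discount price and the original price. Let $P\le U^2$ be the number of feasible price pairs, and use one discounted parameter for each product and pair.

Algorithm 1 remains exact, with Step 1 enumerating the pairs. The proofs of Theorems 2 and 3 apply with $P$ in place of $K_a$, so (3) with this substitution is the minimax rate. In particular, the regret is

$$O\Big(\hat p\big(NM\sqrt{UT}+U\sqrt{NSMT}+NMU^2\big)\Big).$$

The corresponding bound of SSZ has leading term $\lambda^{-1}NM\hat p\,U\sqrt{T\log T}$.

### 5.3. Consequences for other bandit problems

In the capacitated MNL-bandit, $N$ items have known revenues $r_i\in[0,1]$ and unknown weights $v_i\in[0,1]$. The seller offers at most $K\le N$ items in each period.

For $K\le N/4$, Chen and Wang (2018, Theorem 1) prove a regret lower bound of $\Omega(\min\{T,\sqrt{NT}\})$. Their instances have weights in $[0,1]$ when $K\ge2$. The following bound matches theirs.

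**Corollary 1.** *For every $N,K,T$, the capacitated MNL-bandit admits an algorithm with regret at most $C\min\{T,\sqrt{NT}\}$.*

*Proof.* The regret never exceeds $T$, so assume $T\ge N$ and put $h=T/N$. Divide $[0,1]$ into $\lceil\sqrt h\rceil$ equal intervals. Split the items whose revenues lie in each interval into as few *blocks* of at most $K$ items as possible. There are at most $N/K+\lceil\sqrt h\rceil$ blocks. A block is *new* until it has been the offered assortment in $K$ empty periods.

Form observations as in Theorem 4. In each period, compute an optimal assortment for the weights $\min\{1,Y_{c_i}(h)\}$, using $1$ when $c_i=0$. Let $\tilde Q$ be its estimated value. If it contains an item of a new block, offer that block. Otherwise offer the assortment itself.

Both the estimated and the true optimal assortments can be chosen to contain only items whose revenue is at least the respective optimal value. Identities (15) and (16) hold with $r_i$ in place of $p_n+G$. As in Theorem 4, the true optimal value therefore exceeds $\tilde Q$ by at most $C/\sqrt h$ in expectation.

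When a block is offered, all its items have $r_i\ge\tilde Q-h^{-1/2}$. Its revenue is thus at least $\tilde Q-h^{-1/2}-1/(1+V_t)$. These periods contribute at most $T/\sqrt h+K(N/K+\lceil\sqrt h\rceil)$.

In all other periods, every offered item has at least $K$ observations. The argument of Theorem 4 with $u_i=\max\{v_i,1/K\}$ bounds their contribution by $T/\sqrt h+CN\sqrt h$. Each of these contributions is $O(\sqrt{NT})$. ∎

Next consider the triggered semi-bandit of Wang and Chen (2017). There are $d$ arms. An action $A$ reveals arm $i$ with probability $q_i(A)$, and at most $k$ of these probabilities are positive. The expected reward $r_A(\mu)$ is nondecreasing in the vector of means $\mu$, and

$$|r_A(\mu)-r_A(\mu')|\le L\sum_iq_i(A)|\mu_i-\mu'_i|\qquad\text{for all }\mu'\in[0,1]^d.$$

**Corollary 2.** *Suppose each arm's successive observations are i.i.d. in $[0,1]$. With one call to an exact optimization oracle per period, the regret can be bounded by $CL\sqrt{kdT}$.*

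*Proof.* In each period, recompute the estimates of Algorithm 2 with $u=b=1$ and maximize $r_A(\tilde\mu)$. Compare $\mu$ with the coordinatewise minimum and maximum of $\mu$ and $\tilde\mu$. The regret in period $t$ is then at most

$$L\sum_iq_i(A^*)(\mu_i-\tilde\mu_{i,t})^++L\sum_iq_i(A_t)(\tilde\mu_{i,t}-\mu_i)^+.$$

The proof of Lemma 3 applies with $L_j=0$, in which case it needs no independence between arms. Finally, $\psi(k,d,1)\le2\sqrt{kdT}$. ∎

## 6. Conclusions and Future Research Directions

The add-on discount problem can be solved exactly in strongly polynomial time, and its minimax regret is given by (3). Neither a logarithmic factor nor an inverse purchase probability is necessary. The same formula, with $\eta=1/N$, describes MNL choice. These results are theoretical: we have not optimized the constants or tested the algorithm on data.

Three questions remain. First, for a particular collection of widely spread price lists, our bounds differ by the factor $1/\rho$, and a sharp rate would have to depend on the individual prices. Second, the improvement for $\eta<1$ uses knowledge of $\eta$, and it would be useful to obtain it adaptively. Third, our MNL regret bounds assume that no weight exceeds the no-purchase weight, and we have not determined the rate without that assumption.
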